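# Morse index stability of biharmonic maps from one pointwise estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Michelat's theorem on the stability of the Morse index of biharmonic maps in dimension four. One blow-up argument gives a pointwise bound valid across the whole bubble tree. The theorem then follows from Hölder's inequality and linear algebra. The proof covers the extrinsic and intrinsic energies and any number of bubbles. The only result on biharmonic maps that we quote is ε-regularity.

## 1. Statement

Let $M\subset\mathbb R^n$ be a closed $C^4$ submanifold with second fundamental form $A$, and let $P(y)$ be the orthogonal projection onto $T_yM$. Write $B_R=B(0,R)\subset\mathbb R^4$ and $B=B_1$. Fix one of the energies
$$\tfrac12\int|\Delta u|^2\quad\text{(extrinsic)},\qquad \tfrac12\int|P(u)\Delta u|^2\quad\text{(intrinsic)},$$
and call its $M$-valued $W^{2,2}$ critical points *biharmonic*. Put
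$$e(u;U)=\|\nabla^2u\|_{L^2(U)}+\|\nabla u\|_{L^4(U)}.$$
A *bubble* is a map $v:\mathbb R^4\to M$ that is biharmonic on every ball and has $e(v;\mathbb R^4)<\infty$.

**Index and nullity.** Let
$$H=\{w\in W^{2,2}_{\rm loc}(\mathbb R^4,\mathbb R^n): e(w;\mathbb R^4)<\infty\},\qquad \|w\|_H^2=\int_{\mathbb R^4}|\Delta w|^2+\int_B|w|^2 .$$
This Hilbert space is $W^{2,2}(S^4,\mathbb R^n)$ in stereographic coordinates. Extension by zero makes $W^{2,2}_0(B,\mathbb R^n)$ a closed subspace. For a biharmonic map $u$ on $B$ and a bubble $v$, the spaces of variations are
$$X(u)=\{w\in W^{2,2}_0(B,\mathbb R^n):P(u)w=w\},\qquad X(v)=\{w\in H:P(v)w=w\}.$$
Thus bubbles are regarded, as usual, as maps on $S^4$.

Let $Q_u$ be the second variation, written out in (5) below. The index $\operatorname{Ind}(u)$ is the supremum of the dimensions of subspaces of $X(u)$ on which $Q_u$ is negative definite. The nullity $\operatorname{Null}(u)$ is the dimension of the kernel of the associated bilinear form. Set $\operatorname{Ind}^0=\operatorname{Ind}+\operatorname{Null}$.

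**Bubble convergence.** Call two sequences $(x_k,r_k)$ and $(y_k,s_k)$ in $\mathbb R^4\times(0,\infty)$ *separated* if
$$\frac{r_k^2+s_k^2+|x_k-y_k|^2}{r_ks_k}\to\infty .$$

Let $u_k,u_\infty\in W^{2,2}(B,M)$ be biharmonic, and let $v_1,\dots,v_N$ be bubbles. For $1\le i\le N$, consider centres $x_k^i$ converging to points of $B$ and scales $r_k^i\to0$, and put $\Omega_i=\mathbb R^4$. We include the limit map by setting $v_0=u_\infty$, $x^0_k=0$, $r_k^0=1$ and $\Omega_0=B$. For $0\le i,j\le N$ write
$$T_k^i(z)=x_k^i+r_k^iz,\qquad u_k^i=u_k\circ T_k^i,\qquad a_k^{ij}=(T_k^i)^{-1}(x_k^j).$$
It suffices to prove the theorem below along a subsequence of any given subsequence. We may therefore assume that each $a_k^{ij}$ converges or tends to infinity. Let $S_i$ be the set of finite limits of $a_k^{i0},\dots,a_k^{iN}$. Note that $0\in S_i$.

We say that $u_k$ *bubble converges* to $(u_\infty,v_1,\dots,v_N)$ if the centres and scales can be chosen so that the following hold.

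* **(B1) The bubbles are distinct.** The sequences $(x_k^i,r_k^i)$ are pairwise separated.
* **(B2) They are limits of the sequence.** For each $i$, $u_k^i\to v_i$ in $W^{2,2}_{\rm loc}(\overline{\Omega_i}\setminus S_i)$.
* **(B3) There is no further bubble.** Suppose that, along a subsequence, $y_k$ stays in a compact subset of $B$, $s_k\to0$, the ball $B(y_k,2s_k)$ contains no centre, and $(y_k,s_k)$ is separated from every $(x_k^i,r_k^i)$. Then $e(u_k;B(y_k,s_k))\to0$.

As in [M], concentration points are interior and convergence is strong up to $\partial B$.

Condition (B3) does not presuppose the energy identity, and it holds under either usual definition of bubble convergence. Suppose first that $e\big(u_k-\sum_i v_i\circ(T_k^i)^{-1};B\big)\to0$, which is the form used in [LR]. In the $i$-th coordinates, the balls in (B3) shrink to a point or leave every compact set, after extraction. So the energy of each $v_i$ on them tends to zero, and (B3) follows. In the bubble tree formulation, such a ball lies in boundedly many dyadic annuli of a neck, or lies in a constant ("ghost") bubble, or shrinks to a point in a region of strong convergence. Its energy again tends to zero. Ghost bubbles need not be listed among the $v_i$.

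> **Theorem.** For either energy, if $u_k$ bubble converges to $(u_\infty,v_1,\dots,v_N)$, then, with $v_0=u_\infty$,
> $$\sum_{i=0}^N\operatorname{Ind}(v_i)\le\liminf_{k\to\infty}\operatorname{Ind}(u_k)\le\limsup_{k\to\infty}\operatorname{Ind}^0(u_k)\le\sum_{i=0}^N\operatorname{Ind}^0(v_i).$$

## 2. Earlier work and what is new

The theorem is due to Michelat [M], who follows the method of Da Lio, Gianocca and Rivière [DGR]. His proof uses the conservation law of [LaR], Lorentz space estimates on annuli, an $L^{2,1}$ energy quantization, weighted Wente-type inequalities, Rellich inequalities on long annuli, and a weighted eigenvalue problem. It is written out for the extrinsic energy and one bubble.

For harmonic maps, index bounds of this kind were also proved by Yin [Y1, Y2] and by Hirsch and Lamm [HL]. Ghost bubbles are treated in [Y2]. For biharmonic maps, the energy identity was proved in [HM, WZ, LR]. Liu and Yin [LY] proved decay along necks, using a three-circle argument and the Pohozaev identity.

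The only proof of the theorem that I know is that of [M], though I could not search the recent literature. The shortest alternative I can see from existing results would combine [LY], an analogue of [Y2], and the eigenfunction analysis of [Y1, HL, DGR].

The present proof avoids the machinery of both routes. Its two new features are these.

1. **One estimate replaces the neck analysis.** Proposition 2 treats all necks and ghost bubbles in a single blow-up argument. It needs no gauge, Lorentz space, spherical harmonic expansion, three-circle lemma, or induction on the tree.
2. **An explicit partition of unity replaces the spectral analysis.** It splits the lower-order part of $Q_{u_k}$ into $N+1$ densities, each bounded in $L^{6/5}(S^4)$ after rescaling. We can then pass to the limit in arbitrary variations, without eigenfunctions or positivity on necks.

Several ideas are borrowed. Blowing up at the maximum of a weighted quantity is familiar from gluing theory, for example [PR]. Pointwise control by a sum of bubbles is in the spirit of [DHR] and [Y2]. Using the Pohozaev identity to control the radial part is standard in neck analysis [HM, LR, LY]. The lower bound uses the classical logarithmic cutoff.

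## 3. Standard facts

### ε-regularity

We quote the following result; see [W, LaR, LR], followed by the usual elliptic bootstrap.

*A biharmonic map on a domain in $\mathbb R^4$ belongs to $W^{4,p}_{\rm loc}$ for all $p<\infty$, hence to $C^3$. There are $\varepsilon_0,C>0$, depending only on $M$, such that if $u$ is biharmonic on $B(x,r)$ and $e(u;B(x,r))\le\varepsilon_0$, then*
$$\sum_{j=1}^3r^j|\nabla^ju(x)|\le C\,e(u;B(x,r)).\tag{1}$$

### The equation

Extend $P\in C^3$ and $A\in C^2$ to ambient arguments. The normal part of $\Delta u$ is $\sum_\alpha A_u(\partial_\alpha u,\partial_\alpha u)$. Hence both energies have the form
$$\int\tfrac12|\Delta u|^2+F(u,\nabla u),$$
where $F(y,p)$ is a homogeneous quartic polynomial in $p$ with $C^2$ coefficients. In the extrinsic case $F=0$. The Euler–Lagrange equation is
$$\mathcal E(u):=\Delta^2u-\partial_\alpha(F_{p_\alpha})+F_y\ \perp\ T_uM .$$
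This expresses the tangential part of $\Delta^2u$ through lower derivatives. Applying $\partial_\alpha\Delta$ to $(I-P(u))\partial_\alpha u=0$ does the same for the normal part. Thus $\Delta^2u$ and $\mathcal E(u)$ are continuous functions of $(u,\nabla u,\nabla^2u,\nabla^3u)$, and
$$|\Delta^2u|+|\mathcal E(u)|\le C\,G(u),\qquad G(u):=|\nabla u||\nabla^3u|+|\nabla^2u|^2+|\nabla u|^4.\tag{2}$$

By (B2), each point of $\Omega_i\setminus S_i$ has a neighbourhood on which $u_k^i$ has small energy for all large $k$. Then (1), (2) and the interior $W^{4,p}$ estimate for $\Delta^2$, with $p>4$, give
$$u_k^i\to v_i\quad\text{in }C^3_{\rm loc}(\Omega_i\setminus S_i).\tag{3}$$

### The Pohozaev identity

Fix $a\in\mathbb R^4$ and let $Z=(x-a)\cdot\nabla u$, which is tangent to $M$. Using $\Delta Z=(x-a)\cdot\nabla\Delta u+2\Delta u$ and $p\cdot F_p=4F$, we get
$$0=\mathcal E(u)\cdot Z=\partial_\alpha\Big[Z\cdot\partial_\alpha\Delta u-\partial_\alpha Z\cdot\Delta u+(x-a)_\alpha\big(\tfrac12|\Delta u|^2+F\big)-F_{p_\alpha}\cdot Z\Big].$$
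Define the quadratic expression
$$J_{a,r}(u)=\int_{\partial B(a,r)}\Big(Z\cdot\partial_r\Delta u-\partial_rZ\cdot\Delta u+\frac r2|\Delta u|^2\Big).$$
If $u$ is biharmonic near the whole closed ball $\overline B(a,r)$, the divergence theorem gives
$$|J_{a,r}(u)|\le Cr\int_{\partial B(a,r)}|\nabla u|^4.\tag{4}$$

### The second variation

Along a variation of $u$ with initial velocity $w$, the normal part of the initial acceleration is $A_u(w,w)$. Since $\mathcal E(u)$ is normal,
$$Q_u(w)=\int|\Delta w|^2+q_u(w),\qquad q_u(w)=\mathcal E(u)\cdot A_u(w,w)+D^2F(u,\nabla u)\big[(w,\nabla w),(w,\nabla w)\big].\tag{5}$$
This computation applies to compactly supported variations. We show below that these are dense and that (5) is continuous on the spaces $X$ in the theorem.

The density $q_u(w)$ is a quadratic form in $(w,\nabla w)$ whose coefficients are continuous functions of $(u,\dots,\nabla^3u)$. By (2),
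$$|q_u(w)|\le C\big(G(u)|w|^2+|\nabla u|^2|\nabla w|^2\big).\tag{6}$$
Both $|\Delta w|^2dx$ and $q_u(w)\,dx$ are invariant under translating and dilating $u$ and $w$ together.

### Sobolev and Hardy inequalities

Let $\lambda(z)=(1+|z|^2)^{-1}$ and $d\mu=\lambda^4dz$. The finite measure $\mu$ is a multiple of the round measure of $S^4$. For $w\in H$, $a\in\mathbb R^4$ and $p<\infty$,
$$\|\nabla w\|_{L^4}+\Big\|\frac{\nabla w}{|z-a|}\Big\|_{L^2}\le C\|\nabla^2w\|_{L^2}=C\|\Delta w\|_{L^2},\qquad \|w\|_{L^p(\mu)}\le C_p\|w\|_H.\tag{7}$$
These are the Sobolev and Hardy inequalities for $\nabla w$ on $\mathbb R^4$, and the Sobolev inequality for $w$ on $S^4$. With $\delta(x)=1-|x|$, we also have the boundary Hardy inequality
$$\int_B\frac{|w|^2}{\delta^4}+\frac{|\nabla w|^2}{\delta^2}\le C\int_B|\Delta w|^2\qquad\text{for }w\in W_0^{2,2}(B).\tag{8}$$

## 4. The pointwise estimate

**Lemma 1.** *Let $S\subset\mathbb R^4$ be finite, and let $h:\mathbb R^4\setminus S\to\mathbb R^n$ satisfy $\Delta^2h=0$ and $\nabla h\to0$ at infinity. Suppose that, for each $a\in S$, we have $|\nabla h|=O(|z-a|^{-3/2})$ near $a$ and $J_{a,r}(h)=0$ for all small $r$. Then $h$ is constant.*

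*Proof.* Integration along rays gives $h=O(|z-a|^{-1/2})$ near $a\in S$. So $h$ is locally integrable, and near $a$ the distribution $\Delta^2h$ is a finite combination of derivatives of the Dirac mass at $a$.

The fundamental solution of $\Delta^2$ is a multiple of $\log|z|$. Hence, in a punctured neighbourhood of $a$, the function $h$ is the sum of a function smooth across $a$, a term $c\log|z-a|$, and finitely many terms homogeneous in $z-a$ of degrees $-1,-2,\dots$. The bound on $h$ forces these homogeneous terms to vanish.

On $\partial B(a,r)$ we therefore have
$$Z=c+O(r),\quad \partial_rZ=O(1),\quad \Delta h=\frac{2c}{r^2}+O(1),\quad \partial_r\Delta h=-\frac{4c}{r^3}+O(1).$$
Thus $0=J_{a,r}(h)=-4\pi^2|c|^2+O(r)$, and $c=0$.

So $h$ extends to a smooth solution of $\Delta^2h=0$ on $\mathbb R^4$. The Fourier transform of the bounded function $\nabla h$ is supported at the origin, so $\nabla h$ is a polynomial. It tends to zero at infinity, so it vanishes. ∎

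Define
$$\rho_k(x)=\min_{0\le i\le N}|x-x_k^i|,\qquad \lambda_k^i(x)=\frac{r_k^i}{(r_k^i)^2+|x-x_k^i|^2},\qquad \Lambda_k=\sum_{i=0}^N\lambda_k^i,$$
and
$$\eta_k=\sum_{j=1}^3\rho_k^{\,j}\,|\nabla^ju_k|.$$
From now on $R<1$ is any radius with $S_0\subset B_R$. Constants may depend on $R$ and on the sequence, but not on $k$.

**Proposition 2.** *On $\overline{B_R}$ we have $\eta_k\le C$ and $\eta_k^2\le C\rho_k\Lambda_k$.*

For one bubble of scale $r_k$ centred at the origin, this gives $\sum_{j}|x|^j|\nabla^ju_k|\le C(|x|+r_k/|x|)^{1/2}$.

*Proof.* **Step 1: consequences of bubble convergence.** Take points $y_k\in\overline{B_R}$, other than the centres, along any subsequence. Put $s_k=\rho_k(y_k)$. We claim that
$$s_k\Lambda_k(y_k)\to0\quad\Longrightarrow\quad s_k\to0\ \text{ and }\ \eta_k(y_k)\to0.\tag{9}$$
Indeed, $s_k\to0$ because $\lambda_k^0\ge\frac12$ on $B$. Also, $s_k\lambda_k^i(y_k)\to0$ implies that $(y_k,s_k/2)$ is separated from $(x_k^i,r_k^i)$. Now (B3) and (1) give (9).

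If $s_k\Lambda_k(y_k)\not\to0$, then $s_k\lambda_k^i(y_k)\ge c>0$ for some fixed $i$ along a subsequence. The points $z_k=(T_k^i)^{-1}(y_k)$ then satisfy
$$c(1+|z_k|^2)\le \frac{s_k}{r_k^i}=\min_j|z_k-a_k^{ij}|\le|z_k| .$$
So $s_k/r_k^i$ is bounded, and $z_k$ eventually stays in a compact subset of $\Omega_i\setminus S_i$. By (3), $\eta_k(y_k)$ is bounded along this subsequence.

In neither case can $\eta_k(y_k)$ tend to infinity. This proves $\eta_k\le C$.

**Step 2: rescaling at a maximum.** The quotient $\eta_k^2/(\rho_k\Lambda_k)$, extended by zero at the centres, is continuous on $\overline{B_R}$. Let $y_k$ be a maximum point, and suppose that the maxima tend to infinity along a subsequence. Put $s_k=\rho_k(y_k)$ and $\varepsilon_k=\eta_k(y_k)$. Since $\varepsilon_k\le C$, we have $s_k\Lambda_k(y_k)\to0$. By (9), $s_k\to0$ and $\varepsilon_k\to0$.

In particular $y_k$ approaches $S_0$, so the sets $(B_R-y_k)/s_k$ exhaust $\mathbb R^4$. On them define
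$$h_k(z)=\frac{u_k(y_k+s_kz)-u_k(y_k)}{\varepsilon_k},\qquad d_k(z)=\frac{\rho_k(y_k+s_kz)}{s_k}.$$
After extraction, each rescaled centre $(x_k^i-y_k)/s_k$ converges or tends to infinity. Let $S$ be the set of finite limits. Since $d_k(0)=1$, the set $S$ is nonempty, $0\notin S$, and $d_k\to d:=\operatorname{dist}(\cdot,S)$ locally uniformly.

The function $\big((r_k^i)^2+|x-x_k^i|^2\big)^{1/2}$ is $1$-Lipschitz and at least $\rho_k(x)$. Hence
$$\Lambda_k(x)\le\Big(1+\frac{|x-y_k|}{\rho_k(x)}\Big)^2\Lambda_k(y_k).$$
Together with the maximality of $y_k$, this gives
$$\sum_{j=1}^3d_k(z)^j|\nabla^jh_k(z)|=\frac{\eta_k(y_k+s_kz)}{\eta_k(y_k)}\le d_k(z)^{1/2}\Big(1+\frac{|z|}{d_k(z)}\Big).\tag{10}$$

**Step 3: the limit.** Since $h_k(0)=0$ and $\mathbb R^4\setminus S$ is connected, (10) bounds $h_k$ in $C^3_{\rm loc}(\mathbb R^4\setminus S)$. By (2), $\Delta^2h_k=O(\varepsilon_k)$ locally uniformly there. By interior $W^{4,p}$ estimates, a subsequence converges in $C^3_{\rm loc}(\mathbb R^4\setminus S)$ to a function $h$ with
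$$\Delta^2h=0,\qquad \sum_{j=1}^3|\nabla^jh(0)|=1,\qquad |\nabla h|\le d^{-1/2}+|z|\,d^{-3/2}.$$
In particular $\nabla h\to0$ at infinity, and $|\nabla h|=O(|z-a|^{-3/2})$ near each $a\in S$.

Fix $a\in S$ and a small $r>0$. The map $u_k(y_k+s_k\,\cdot)$ is biharmonic near the whole ball $\overline B(a,r)$. Dividing (4) by $\varepsilon_k^2$ gives
$$|J_{a,r}(h_k)|\le C\varepsilon_k^2\,r\int_{\partial B(a,r)}|\nabla h_k|^4\to0 .$$
So $J_{a,r}(h)=0$. By Lemma 1, $h$ is constant, which contradicts its normalization at $0$. ∎

## 5. Passing to the limit in the second variation

### A partition of unity

The functions $\lambda_k^i/\Lambda_k$ sum to $1$. Write $\theta_k^i=(\lambda_k^i/\Lambda_k)\circ T_k^i$. Then
$$\theta_k^i\to1\quad\text{locally uniformly on }\mathbb R^4\setminus S_i.\tag{11}$$
To see this, let $j\ne i$ and $t_k=r_k^j/r_k^i$. For $z$ in a compact subset of $\mathbb R^4\setminus S_i$ and $k$ large, we have $|z-a_k^{ij}|^2\ge c(1+|a_k^{ij}|^2)$. So (B1) gives
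$$\frac{\lambda_k^j}{\lambda_k^i}(T_k^iz)=\frac{(1+|z|^2)\,t_k}{t_k^2+|z-a_k^{ij}|^2}\le\frac{Ct_k}{1+t_k^2+|a_k^{ij}|^2}\to0 .$$

### Uniform integrability

For $w\in H$, define
$$f_k^i(w)=\lambda^{-4}\,\theta_k^i\,q_{u_k^i}(w)\quad\text{on }(T_k^i)^{-1}(B_R),$$
and $f_k^i(w)=0$ elsewhere. By scale invariance,
$$\int_{B_R}q_{u_k}(w)\,dx=\sum_{i=0}^N\int f_k^i(w\circ T_k^i)\,d\mu .\tag{12}$$

**Lemma 3.** *For all $w\in H$, we have $\|f_k^i(w)\|_{L^{6/5}(\mu)}\le C\|w\|_H^2$.*

*Proof.* By (6) and Proposition 2,
$$|q_{u_k}(w)|\le C\Lambda_k\big(\rho_k^{-3}|w|^2+\rho_k^{-1}|\nabla w|^2\big)\quad\text{on }B_R .$$
Multiply by $\lambda_k^i/\Lambda_k$ and rescale. With $\tau_a(z)=\lambda(z)|z-a|$, the result is
$$|f_k^i(w)|\le C\sum_{a\in\{a_k^{i0},\dots,a_k^{iN}\}}\Big(\tau_a^{-3}|w|^2+\tau_a^{-1}\lambda^{-2}|\nabla w|^2\Big).$$

For $0<p<4$, the function $g(z)=\lambda(z)^{4-p}|z|^{-p}$ is integrable on $\mathbb R^4$. Distinguishing the cases $|z-a|\ge|z|$ and $|z-a|<|z|$ gives $\tau_a^{-p}\lambda^4\le g(z)+g(z-a)$. Hence $\int\tau_a^{-p}d\mu\le C_p$, uniformly in $a$.

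Since $\frac56=\frac45+\frac1{30}=\frac13+\frac12$, Hölder's inequality bounds the $L^{6/5}(\mu)$ norm of each summand by
$$\|\tau_a^{-1}\|_{L^{15/4}(\mu)}^3\|w\|_{L^{60}(\mu)}^2+\|\tau_a^{-1}\|_{L^3(\mu)}\|\nabla w\|_{L^4(dz)}^2 .$$
By (7), this is at most $C\|w\|_H^2$. ∎

### The boundary layer

By (B2), $\sup_ke(u_k;B\setminus B_R)\to0$ as $R\to1$. Apply (1) on the balls $B(x,\delta(x))$, and then use (6) and (8). For $R$ close to $1$, all $k\in\mathbb N\cup\{\infty\}$ and all $w\in W_0^{2,2}(B)$, this gives
$$\int_{B\setminus B_R}|q_{u_k}(w)|\le\kappa(R)\int_B|\Delta w|^2,\qquad\text{where }\kappa(R)\to0\text{ as }R\to1.\tag{13}$$

All the forms in the theorem are therefore continuous. For $u_k$ and $u_\infty$, this follows from (13) and interior regularity. For $i\ge1$, Lemma 3, (3), (11) and Fatou's lemma give $\int|q_{v_i}(w)|\le C\|w\|_H^2$.

For $u=u_k$ or $u_\infty$, (13) and interpolation also give $Q_u(w)\ge\frac12\|\Delta w\|_{L^2}^2-C_u\|w\|_{L^2}^2$. So the Jacobi operator has discrete spectrum, and our index and nullity count its negative and zero eigenvalues, as in [M].

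### The splitting lemma

**Lemma 4.** *Let $w_k\in X(u_k)$, and suppose that $w_k^i:=w_k\circ T_k^i\rightharpoonup w^i$ weakly in $H$ for each $i$. Then $w^i\in X(v_i)$, and*
$$\liminf_k\int_B|\Delta w_k|^2\ge\sum_i\int_{\Omega_i}|\Delta w^i|^2,\qquad \lim_k\int_Bq_{u_k}(w_k)=\sum_i\int_{\Omega_i}q_{v_i}(w^i).$$

*Proof.* By Rellich's theorem, $w_k^i\to w^i$ in $W^{1,2}_{\rm loc}(\mathbb R^4)$. With (3), this shows that $P(v_i)w^i=w^i$. Also $w^0\in W_0^{2,2}(B)$, since this subspace is weakly closed. Thus $w^i\in X(v_i)$.

By scale invariance,
$$\int|\Delta w_k|^2=\sum_i\int\theta_k^i|\Delta w_k^i|^2.$$
Since $0\le\theta_k^i\le1$, (11) implies $(\theta_k^i)^{1/2}\Delta w_k^i\rightharpoonup\Delta w^i$ in $L^2$. Weak lower semicontinuity of the norm gives the stated inequality.

By (3) and (11), $f_k^i(w_k^i)$ converges in $\mu$-measure to $\lambda^{-4}q_{v_i}(w^i)$, multiplied by $\mathbf 1_{B_R}$ when $i=0$. By Lemma 3, the sequence is bounded in $L^{6/5}(\mu)$. As $\mu$ is finite, Vitali's theorem gives convergence in $L^1(\mu)$. So (12) yields
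$$\int_{B_R}q_{u_k}(w_k)\to\int_{B_R}q_{v_0}(w^0)+\sum_{i\ge1}\int_{\mathbb R^4}q_{v_i}(w^i).$$
Let $R\to1$ and use (13). ∎

## 6. Proof of the theorem

The middle inequality is trivial. Let $X=\bigoplus_{i=0}^NX(v_i)$, with the quadratic form $Q(w^0,\dots,w^N)=\sum_iQ_{v_i}(w^i)$.

### The upper bound

Let $\ell\le\limsup_k\operatorname{Ind}^0(u_k)$ be a positive integer. Along a subsequence, $X(u_k)$ contains an $\ell$-dimensional subspace on which $Q_{u_k}\le0$. Choose a basis $w_{k,1},\dots,w_{k,\ell}$ of it that is orthonormal for
$$\|w\|_k^2=\sum_i\|w\circ T_k^i\|_H^2=(N+1)\int_B|\Delta w|^2+\sum_i\int_B|w\circ T_k^i|^2 .$$
After extraction, all the sequences $w_{k,m}\circ T_k^i$ converge weakly in $H$. For $\xi\in\mathbb R^\ell$, put $w_k=\sum_m\xi_mw_{k,m}$, and let $\Psi\xi$ be the tuple of weak limits of the $w_k\circ T_k^i$. By Lemma 4, $\Psi$ is a linear map $\mathbb R^\ell\to X$, and
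$$Q(\Psi\xi)\le\liminf_kQ_{u_k}(w_k)\le0 .$$

The map $\Psi$ is injective. Indeed, if $\Psi\xi=0$, Lemma 4 gives
$$\int_B|\Delta w_k|^2\le-\int_Bq_{u_k}(w_k)\to0,$$
and Rellich's theorem gives $\int_B|w_k\circ T_k^i|^2\to0$ for each $i$. Hence $|\xi|=\|w_k\|_k\to0$, so $\xi=0$.

Thus $Q\le0$ on the $\ell$-dimensional space $W=\Psi(\mathbb R^\ell)$. We may assume that every $\operatorname{Ind}(v_i)$ is finite, since otherwise there is nothing to prove. Choose a negative definite subspace $V_i\subset X(v_i)$ of maximal dimension, and let $V_i^\perp$ be its $Q_{v_i}$-orthogonal complement. Then $X(v_i)=V_i\oplus V_i^\perp$, and $Q_{v_i}\ge0$ on $V_i^\perp$.

If $(w^i)\in W\cap\bigoplus_iV_i^\perp$, then $Q_{v_i}(w^i)=0$ for every $i$. By the Cauchy–Schwarz inequality, $w^i$ is $Q_{v_i}$-orthogonal to $V_i^\perp$. It is also orthogonal to $V_i$, so it lies in the kernel of $Q_{v_i}$. Since $\bigoplus_iV_i^\perp$ has codimension $\sum_i\operatorname{Ind}(v_i)$ in $X$, we conclude that
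$$\ell\le\sum_i\operatorname{Ind}(v_i)+\sum_i\operatorname{Null}(v_i).$$

### The lower bound

We first show that variations with compact support in $\Omega_i\setminus S_i$ are dense in $X(v_i)$. Let $w\in X(v_i)$ and $a\in S_i$, and write $z=a+e^t\omega$ with $\omega\in S^3$. By (7), $\partial_tw\in L^2(dt\,d\omega)$. The one-dimensional Hardy inequality then gives
$$\int_{\{|t|\ge1\}}\frac{|w|^2}{t^2|z-a|^4}\,dz=\int_{\{|t|\ge1\}}\frac{|w|^2}{t^2}\,dt\,d\omega<\infty .$$
Fix a smooth function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The variation $w_L=\chi(|t|/L)\,w$ is tangent and vanishes near $a$ and near infinity. As $L\to\infty$,
$$\int|\Delta(w-w_L)|^2\le C\int_{\{|t|\ge L\}}\Big(|\Delta w|^2+\frac{|\nabla w|^2}{|z-a|^2}+\frac{|w|^2}{t^2|z-a|^4}\Big)dz\to0 .$$
Also $w_L\to w$ in $L^2(B)$, so $w_L\to w$ in $H$. Repeat this for each $a\in S_i$. When $i=0$, multiply in addition by $1-\chi(L\delta)$; the error tends to zero by (8). This proves density.

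Now let $V_i\subset X(v_i)$ be any finite-dimensional subspaces on which the forms $Q_{v_i}$ are negative definite. By density and continuity, we may assume that the elements of $V_i$ are supported in a compact set $K_i\subset\Omega_i\setminus S_i$. For large $k$, the sets $T_k^i(K_i)$ lie in $B$. They are pairwise disjoint, because (11) gives $\lambda_k^i>\Lambda_k/2$ on $T_k^i(K_i)$.

For $w=(w^i)\in\bigoplus_iV_i$, define
$$I_kw=P(u_k)\sum_iw^i\circ(T_k^i)^{-1}\in X(u_k).$$
Disjointness of the supports, scale invariance and (3) give
$$Q_{u_k}(I_kw)=\sum_iQ_{u_k^i}\big(P(u_k^i)w^i\big)\to\sum_iQ_{v_i}(w^i).$$
These are quadratic forms on a fixed finite-dimensional space, and their limit is negative definite. So they are negative definite for large $k$. In particular $I_k$ is injective and $\operatorname{Ind}(u_k)\ge\sum_i\dim V_i$. Taking the supremum over the $V_i$ gives
$$\liminf_k\operatorname{Ind}(u_k)\ge\sum_{i=0}^N\operatorname{Ind}(v_i).$$
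This completes the proof. ∎

## References

Bibliographic details are given from memory.

* [DGR] F. Da Lio, M. Gianocca, T. Rivière, *Morse index stability for critical points to conformally invariant Lagrangians*, arXiv (2022).
* [DHR] O. Druet, E. Hebey, F. Robert, *Blow-up Theory for Elliptic PDEs in Riemannian Geometry*, Princeton University Press (2004).
* [HL] J. Hirsch, T. Lamm, *Index estimates for sequences of harmonic maps*, arXiv (2022).
* [HM] P. Hornung, R. Moser, *Energy identity for intrinsically biharmonic maps in four dimensions*, Anal. PDE 5 (2012).
* [LaR] T. Lamm, T. Rivière, *Conservation laws for fourth order systems in four dimensions*, Comm. Partial Differential Equations 33 (2008).
* [LR] P. Laurain, T. Rivière, *Energy quantization for biharmonic maps*, Adv. Calc. Var. 6 (2013).
* [LY] L. Liu, H. Yin, *Neck analysis for biharmonic maps*, Math. Z. 283 (2016).
* [M] A. Michelat, *Morse index stability of biharmonic maps in critical dimension*, arXiv (December 2023).
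* [PR] F. Pacard, T. Rivière, *Linear and Nonlinear Aspects of Vortices*, Birkhäuser (2000).
* [W] C. Wang, *Biharmonic maps from $\mathbb R^4$ into a Riemannian manifold*, Math. Z. 247 (2004).
* [WZ] C. Wang, S. Zheng, *Energy identity of approximate biharmonic maps to Riemannian manifolds and its application*, J. Funct. Anal. 263 (2012).
* [Y1] H. Yin, *Higher order neck analysis of harmonic maps and its applications*, Ann. Global Anal. Geom. 62 (2022).
* [Y2] H. Yin, *Generalized neck analysis of harmonic maps from surfaces*, Calc. Var. Partial Differential Equations 60 (2021).
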